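\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bW}{\mathbf W}

\begin{document}

\title[Hook formulas and a bidiagonal matrix]
{Hypergeometric integrals, hook formulas and a bidiagonal matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Felder, Smirnov, Tarasov and Varchenko that two hypergeometric integrals attached to a Young diagram differ by the product of its hook-weights. An integration by parts shows that the integrals are two coordinates of an eigenvector of a bidiagonal matrix acting on an exterior power. A commutator shows that this eigenvector is a product with one linear factor for each box. Expanding the product, we also recover their formula for singular vectors in terms of excited diagrams.
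\end{abstract}

\maketitle

{\small\noindent{\it Key words\/}: Young diagrams, hooks, excited diagrams, bidiagonal matrices, weight functions, hypergeometric integrals\par}

{\small\tableofcontents\par}

\section{Introduction}

We give a short proof of the formula
\begin{equation}\label{main}
V_\la(z,\ka)\,=\,\frac1{\prod_{a\in\la}h(a)}\,I_\la(z,\ka)
\end{equation}
of Felder, Smirnov, Tarasov and Varchenko \cite[Theorem 3.1]{FSTV}, see Theorem \ref{thm int}. Here $\la$ is a Young diagram, labeling a basis vector $u_\la$ of the $\gl_n$-module $U_r=\wedge^r\C^n$, and $h(a)$ is the hook-weight of a box $a$, defined in \eqref{hw}. The integral $I_\la$ is the hypergeometric solution \cite{MV} of the dynamical difference equations \cite{TV}. The vertex integral $V_\la$ comes from 3D mirror symmetry for zero-dimensional quiver varieties.

The proof in \cite{FSTV} passes through a Verma module $M$. The theory of \cite{SV} turns the integrals into a singular vector of $M\otimes U_r$. A linear function on $M$ reduces this vector to numbers $g_{\la/\mu}$, which obey a recurrence. The recurrence is then solved by quoting the multivariate hook formula of Naruse \cite{Na}. That formula is a substantial theorem. Its versions have been proved by factorial Schur functions \cite{MPP}, an insertion algorithm \cite{Ko}, characteristic classes \cite{MNS}, flagged Jacobi--Trudi determinants \cite{GKMK}, and contour integrals or the Yang--Baxter equation \cite{PP}. For straight shapes see also \cite{Nak}.

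Our proof stays inside the finite-dimensional space $U_r$. We exhibit a bidiagonal matrix $A\in\gl_n$ and two vectors in the same one-dimensional eigenspace of $A$ on $U_r$. The first is a product over the boxes $a_1,\dots,a_k$ of $\la$,
\[
P=\big(1+h(a_k)f_{a_k}\big)\cdots\big(1+h(a_1)f_{a_1}\big)u_\emptyset
=u_\emptyset+\dots+\Big(\prod_{a\in\la}h(a)\Big)u_\la\,,
\]
where the $f_a$ are Chevalley generators. The second is an integral
\[
J=V_\la\,u_\emptyset+\dots+I_\la\,u_\la\,.
\]
Hence $J=V_\la P$, and \eqref{main} follows. The eigenvector equation comes from a one-line commutator for $P$ and from Stokes' theorem for $J$. We need no Verma module, no information about twisted cohomology and no hook formula. The argument applies to every $\ka\ne0$ and every twisted cycle.

The other main result of \cite{FSTV} expresses all the numbers $g_{\la/\mu}$ through excited diagrams. We obtain it by multiplying out $P$, see Theorem \ref{thm sing}. Naruse's formula comes out as a consequence.

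Several ingredients have appeared before. Written in coordinates, the eigenvector equation is the recurrence of \cite{FSTV}. It is also the equivariant Chevalley formula for the Grassmannian, see \cite{AN} for its form on exterior powers. The product $P$ is a generating function, in the style of \cite{FS}, for the localization formula of \cite{AJS,Bi}, and the link between that formula and excited diagrams is due to \cite{IN,Kr}. Lemma \ref{lem swap} is a case of a conjugation identity used by Baumann, Kamnitzer and Knutson in their study of the elements $n_x$ \cite{BKK}. Lemma \ref{lem W} is a standard computation with weight functions going back to \cite{SV}. Among the proofs of Naruse's formula, the closest to ours is the vertex model proof of \cite{PP}, which also checks a recurrence directly on the sum over excited diagrams. The simplification here consists in reading the hook formulas off Lemma \ref{lem swap} and in deriving the eigenvector equation directly for the integrals. All the lemmas are proved below.

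\section{Eigenvectors}

\subsection{Fundamental representations}

Let $e_{ij}$ be the matrix units of $\gl_n$. For $c=1,\dots,n-1$ put $f_c=e_{c+1,c}$ and $h_c=e_{cc}-e_{c+1,c+1}$, and let $\al_c\in\C^n$ be the simple root with $1$ in place $c$ and $-1$ in place $c+1$. We write $(\,,)$ for the standard bilinear form on $\C^n$. The element
\[
e=e_{12}+e_{23}+\dots+e_{n-1,n}
\]
satisfies $[e,f_c]=h_c$. So for a highest weight vector $v$ of weight $\Lambda$ in any module,
\begin{equation}\label{comm}
e\,f_{c_m}\cdots f_{c_1}v=\sum_{l=1}^m
(\al_{c_l},\,\Lambda-\al_{c_1}-\dots-\al_{c_{l-1}})\;
f_{c_m}\cdots\widehat{f_{c_l}}\cdots f_{c_1}v\,,
\end{equation}
where the hat marks an omitted factor.

Fix $1\le r<n$. The module $U_r=\wedge^r\C^n$ has the basis $u_{i_1}\wedge\dots\wedge u_{i_r}$, $i_1<\dots<i_r$. If a basis vector contains $u_c$ and not $u_{c+1}$, then $f_c$ replaces $u_c$ by $u_{c+1}$. It kills the other basis vectors. In particular,
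\begin{equation}\label{hf}
(1+h_c)f_c=0\quad\text{on } U_r\,.
\end{equation}

\subsection{Young diagrams}

Divide the rectangle $R=[0,n-r]\times[0,r]$ into unit boxes. The box $(i,j)=[i-1,i]\times[j-1,j]$ lies in column $i$ and row $j$ and has {\it color} $i-j+r$. A Young diagram is a set of boxes of $R$ closed under decreasing $i$ or $j$. We write $\mu\le\la$ for inclusion of diagrams.

The {\it border} of a diagram $\mu$ is the lattice path from $(0,r)$ to $(n-r,0)$ that separates $\mu$ from the rest of $R$. It has one vertical step in each row and one horizontal step in each column. Number the steps $1,\dots,n$. If the vertical steps are $i_1<\dots<i_r$, put $u_\mu=u_{i_1}\wedge\dots\wedge u_{i_r}$. The weight $w(\mu)$ of $u_\mu$ has ones in these $r$ places and zeros elsewhere, and $u_\emptyset$ is a highest weight vector.

Adding a box of color $c$ to a diagram interchanges the vertical step $c$, which lies in the row of the box, with the horizontal step $c+1$, which lies in its column. Therefore
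\begin{equation}\label{add}
f_c\,u_\mu=
\begin{cases}
u_{\mu\cup a}&\text{if a box $a$ of color $c$ can be added to $\mu$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Hooks}

From now on we fix a diagram $\la$ with $k$ boxes and a point $t\in\C^n$. Put
\[
z_c=t_{c+1}-t_c\,,\qquad \tau=t+w(\la)\,,\qquad \theta=(\tau,w(\la))\,.
\]
For a box $a$ of color $c$ we write $f_a,\al_a,z_a$ for $f_c,\al_c,z_c$.

The hook $H(a)$ of $a=(i,j)\in\la$ consists of the boxes of $\la$ of the form $(i',j)$ with $i'\ge i$ or $(i,j')$ with $j'\ge j$. Its {\it hook-weight} is
\begin{equation}\label{hw}
h(a)=1+\sum_{b\in H(a)}z_b\,.
\end{equation}
Let $p$ and $q$ be the steps of the border of $\la$ in the column and in the row of $a$, respectively. The boxes of $H(a)$ have colors $p,p+1,\dots,q-1$, so
\begin{equation}\label{hook}
h(a)=1+t_q-t_p=\tau_q-\tau_p\,.
\end{equation}

\subsection{Bidiagonal matrix}

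For $y\in\C^n$ let
\[
A(y)=e+y_1e_{11}+\dots+y_ne_{nn}\,,\qquad A=A(\tau)\,.
\]
We regard these elements of $\gl_n$ as operators on $U_r$. Since $e$ removes boxes, $A$ is triangular in the basis $(u_\mu)$, with diagonal entries $(\tau,w(\mu))$.

We call $z=(z_1,\dots,z_{n-1})$ {\it generic} if $\theta-(\tau,w(\mu))\ne0$ for all $\mu\ne\la$. This excludes finitely many hyperplanes. For generic $z$ the eigenvalue $\theta$ of $A$ is simple. The hook-weights are then nonzero, since by \eqref{hook} they occur among these differences.

For a subset $T\subset\la$ put
\[
s(T)=\sum_{a\in T}(z_a+1)+\sum_{\{a,b\}\subset T}(\al_a,\al_b)\,,
\]
the second sum being over unordered pairs of distinct boxes.

\begin{lem}\label{lem s}
If $u\in U_r$ has weight $w(\la)+\sum_{a\in T}\al_a$, then $(\theta-A)u=(s(T)-e)u$.
\end{lem}

\begin{proof}
Let $u\ne0$ and $\beta=\sum_{a\in T}\al_a$. The weights $w(\la)$ and $w(\la)+\beta$ both have square $r$, so $\frac12(\beta,\beta)=-(w(\la),\beta)$. Hence
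\[
s(T)=\tfrac12(\beta,\beta)-(t,\beta)=-(\tau,\beta)=\theta-(\tau,w(\la)+\beta)\,.\qedhere
\]
\end{proof}

\begin{lem}\label{lem swap}
Let $y'$ be obtained from $y$ by interchanging $y_c$ and $y_{c+1}$, and let $d=y_c-y_{c+1}$. Then
\[
A(y')\,(1+d\,f_c)=(1+d\,f_c)\,A(y)\,.
\]
\end{lem}

\begin{proof}
We have $A(y')=A(y)-d\,h_c$ and $[A(y),f_c]=h_c-d\,f_c$. So the left side minus the right side equals $-d^2(1+h_c)f_c$, which vanishes by \eqref{hf}.
\end{proof}

\subsection{Product formula}

List the boxes $a_1,\dots,a_k$ of $\la$ row by row: $(i,j)$ precedes $(i',j')$ if $j<j'$, or if $j=j'$ and $i<i'$. Every initial segment of this list is a Young diagram. Define
\[
P=\big(1+h(a_k)f_{a_k}\big)\cdots\big(1+h(a_1)f_{a_1}\big)\,u_\emptyset\,.
\]
By \eqref{add}, the coefficient of $u_\emptyset$ in $P$ is $1$ and the coefficient of $u_\la$ is $\prod_{a\in\la}h(a)$.

\begin{thm}\label{thm P}
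We have $AP=\theta P$. Thus, for generic $z$, the vector $P$ spans $\operatorname{Ker}(\theta-A)$.
\end{thm}

For example, let $(r,n)=(2,4)$ and let $\la$ be the $2\times2$ square. Then $\tau=(t_1,t_2,t_3+1,t_4+1)$ and
\[
P=\big(1+(\tau_3-\tau_2)f_2\big)\big(1+(\tau_3-\tau_1)f_1\big)
\big(1+(\tau_4-\tau_2)f_3\big)\big(1+(\tau_4-\tau_1)f_2\big)u_\emptyset\,.
\]
After passing the four factors, $A$ becomes $A(\tau_3,\tau_4,\tau_1,\tau_2)$, which multiplies $u_\emptyset$ by $\tau_3+\tau_4=\theta$.

\begin{proof}
For $m=1,\dots,n$, give the label $\tau_m$ to the row or column of the $m$-th step of the border of $\la$. The row labels add up to $\theta$. By \eqref{hook}, $h(a)$ is the label of the row of $a$ minus the label of its column.

Let $y^l\in\C^n$ list the labels in the order in which the border of $\{a_1,\dots,a_l\}$ crosses the rows and columns. Then $y^k=\tau$. If $a_l$ has color $c$, then $y^l$ is obtained from $y^{l-1}$ by interchanging the entries $c$ and $c+1$, and $y^{l-1}_c-y^{l-1}_{c+1}=h(a_l)$. Applying Lemma \ref{lem swap} $k$ times, we get
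\[
AP=\big(1+h(a_k)f_{a_k}\big)\cdots\big(1+h(a_1)f_{a_1}\big)\,A(y^0)\,u_\emptyset\,.
\]
The first $r$ entries of $y^0$ are the row labels, so $A(y^0)u_\emptyset=\theta u_\emptyset$.
\end{proof}

\section{Applications}

\subsection{Master function}

Attach a variable $x_a$ to each box $a\in\la$. The {\it master function} is
\[
\Phi=\prod_{a\in\la}x_a^{z_a+1}\,(x_a-1)^{-(\al_a,w(\emptyset))}
\prod_{\{a,b\}\subset\la}(x_a-x_b)^{(\al_a,\al_b)}\,.
\]
Here $(\al_a,w(\emptyset))$ is $1$ if $a$ has color $r$ and $0$ otherwise. The order chosen within each pair $\{a,b\}$ affects only the sign of $\Phi$ and plays no role. In \cite{FSTV} the variables of color $c$ are named $x_{c,1},x_{c,2},\dots$

Let $X\subset\C^k$ be the complement of the following hyperplanes: $x_a=0$ for all $a$, $x_a=1$ for $a$ of color $r$, and $x_a=x_b$ for $a\ne b$ with $(\al_a,\al_b)\ne0$. For $\ka\in\C^\times$ let $\mathcal L_\ka$ be the local system on $X$ spanned by the branches of $\Phi^{1/\ka}$. Write $dx=\wedge_a\,dx_a$ and $\partial_a=\partial/\partial x_a$. By Stokes' theorem,
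\begin{equation}\label{stokes}
\int_\gamma\partial_a\big(\Phi^{1/\ka}F\big)\,dx=0
\end{equation}
for every twisted cycle $\gamma\in H_k(X;\mathcal L_\ka)$ and every rational function $F$ regular on $X$.

\subsection{Weight functions}

For a subset $S\subset\la$ define the $U_r$-valued function
\begin{equation}\label{WS}
\bW_S=\sum_{(b_1,\dots,b_m)}
\frac{f_{b_m}\cdots f_{b_1}u_\emptyset}
{(x_{b_m}-x_{b_{m-1}})\cdots(x_{b_2}-x_{b_1})(x_{b_1}-1)}\,,
\qquad \bW_\emptyset=u_\emptyset\,,
\end{equation}
where the sum is over all orderings of $S$. It has weight
\[
w(\emptyset)-\sum_{a\in S}\al_a=w(\la)+\sum_{a\in\la\sm S}\al_a\,.
\]
For $S=\la$ each numerator is $u_\la$ or $0$, so $\bW_\la=W_\la\,u_\la$ with a scalar function $W_\la$. This is the {\it weight function} of \cite{FSTV}. There the orderings with numerator $u_\la$ are enumerated by choosing an admissible sequence of colors and then permuting the variables of each color.

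The function $\bW_S$ is regular on $X$. Indeed, a term vanishes unless $b_1$ has color $r$. If $(\al_a,\al_b)=0$, then $f_a$ and $f_b$ commute, so two orderings that differ by a transposition of adjacent entries $a,b$ have opposite residues at $x_a=x_b$.

For $a\in\la\sm S$ put
\[
B_{a,S}=\frac{(\al_a,w(\emptyset))}{x_a-1}-\sum_{b\in S}\frac{(\al_a,\al_b)}{x_a-x_b}\,.
\]

\begin{lem}\label{lem W}
We have $e\,\bW_S=\sum_{a\in S}B_{a,S\sm a}\,\bW_{S\sm a}$.
\end{lem}

\begin{proof}
Apply \eqref{comm} to the numerators in \eqref{WS}. Collect the terms in which a given box $a$ is omitted and a given ordering $(b_1,\dots,b_m)$ of $S\sm a$ remains. They come from inserting $a$ after the first $l$ entries, $l=0,\dots,m$. Put
\[
d_0=\frac1{x_a-1}\,,\qquad d_l=\frac1{x_a-x_{b_l}}\quad(1\le l\le m),\qquad d_{m+1}=0\,.
\]
The insertion multiplies the scalar fraction attached to $(b_1,\dots,b_m)$ by $d_l-d_{l+1}$. This is clear for $l=m$, and for $l<m$ it is the identity $\frac{\eta-\xi}{(\eta-x)(x-\xi)}=\frac1{x-\xi}-\frac1{x-\eta}$. So the collected terms give the term $(b_1,\dots,b_m)$ of $\bW_{S\sm a}$ multiplied by
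\[
\sum_{l=0}^m(d_l-d_{l+1})\,(\al_a,\,w(\emptyset)-\al_{b_1}-\dots-\al_{b_l})
=(\al_a,w(\emptyset))\,d_0-\sum_{l=1}^m(\al_a,\al_{b_l})\,d_l\,,
\]
which is $B_{a,S\sm a}$.
\end{proof}

\subsection{Two integrals}

For $\ka\in\C^\times$ and $\gamma\in H_k(X;\mathcal L_\ka)$ put
\[
I_\la(z,\ka)=\int_\gamma\Phi^{1/\ka}\,W_\la\,dx\,,\qquad
V_\la(z,\ka)=\int_\gamma\Phi^{1/\ka}\,\frac{dx}{\prod_{a\in\la}x_a}\,.
\]
The functions of \cite{FSTV} are the special case where $\ka$ is generic and $\gamma$ generates the part of the homology that is skew-symmetric in the variables of each color.

\begin{thm}[{\cite[Theorem 3.1]{FSTV}}]\label{thm int}
For generic $z$ and arbitrary $\ka$ and $\gamma$, we have
\begin{equation}\label{IV}
I_\la(z,\ka)=\Big(\prod_{a\in\la}h(a)\Big)\,V_\la(z,\ka)\,.
\end{equation}
If $\gamma$ varies continuously with $z$ in an open subset of $\C^{n-1}$, then \eqref{IV} holds on the whole subset.
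\end{thm}

For example, if $\la$ has one box, then \eqref{IV} is obtained by integrating
\[
\ka\,\frac{\partial}{\partial x}\Phi^{1/\ka}=\Phi^{1/\ka}\Big(\frac{z_r+1}{x}-\frac1{x-1}\Big)\,.
\]

\begin{proof}
For $S\subset\la$ put $\bar S=\la\sm S$. Define
\[
\Omega_S=\frac{\bW_S}{\prod_{a\in\bar S}x_a}\,,\qquad
\Omega=\sum_{S\subset\la}\Omega_S\,,\qquad
J=\int_\gamma\Phi^{1/\ka}\,\Omega\,dx\ \in U_r\,.
\]
Only $S=\emptyset$ contributes to the coefficient of $u_\emptyset$ in $J$, and only $S=\la$ to that of $u_\la$. These two coefficients are therefore $V_\la$ and $I_\la$.

We claim that $AJ=\theta J$. Since $\frac{x_a}{x_a-x_b}+\frac{x_b}{x_b-x_a}=1$, we have
\[
\sum_{a\in\bar S}x_a\,\partial_a\log\Phi=s(\bar S)-\sum_{a\in\bar S}x_aB_{a,S}\,.
\]
For $a\in\bar S$ the function $x_a\Omega_S$ does not depend on $x_a$. Hence
\[
\ka\sum_{a\in\bar S}\partial_a\big(\Phi^{1/\ka}x_a\Omega_S\big)
=\Phi^{1/\ka}\Big(s(\bar S)\,\Omega_S-\sum_{a\in\bar S}
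\frac{B_{a,S}\,\bW_S}{\prod_{b\in\bar S\sm a}x_b}\Big)\,.
\]
Sum over all $S$. By Lemma \ref{lem W}, the fractions on the right with a given union $S'=S\cup a$ add up to $e\,\Omega_{S'}$. Using Lemma \ref{lem s}, we obtain
\[
\ka\sum_{S\subset\la}\sum_{a\in\bar S}\partial_a\big(\Phi^{1/\ka}x_a\Omega_S\big)
=\Phi^{1/\ka}\sum_{S\subset\la}\big(s(\bar S)-e\big)\Omega_S
=\Phi^{1/\ka}\,(\theta-A)\,\Omega\,.
\]
The claim now follows from \eqref{stokes}.

For generic $z$, Theorem \ref{thm P} shows that $J$ is a multiple of $P$. The coefficient of $u_\emptyset$ gives $J=V_\la P$, and the coefficient of $u_\la$ gives \eqref{IV}. The last assertion follows by continuity, as generic $z$ are dense.
\end{proof}

This completes the proof of \eqref{main}. The rest of the paper concerns the other coordinates of $P$.

\subsection{Excited diagrams}

Let $D\subset\la$. Suppose that $(i,j)\in D$ and that $(i+1,j)$, $(i,j+1)$, $(i+1,j+1)$ belong to $\la\sm D$. Moving the box $(i,j)$ to $(i+1,j+1)$ is then an {\it elementary excitation} of $D$. For $\mu\le\la$, the set $E(\la/\mu)$ of {\it excited diagrams} consists of all subsets that can be reached from $\mu$ by such moves \cite{IN,Kr}.

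Let $f_D$ be the product obtained from $f_{a_k}\cdots f_{a_1}$ by keeping the factors with $a_l\in D$. Then
\begin{equation}\label{expand}
P=\sum_{D\subset\la}\Big(\prod_{a\in D}h(a)\Big)f_D\,u_\emptyset\,,
\end{equation}
and each $f_Du_\emptyset$ is a basis vector or zero. If $D$ is a Young diagram, then $f_Du_\emptyset=u_D$.

\begin{lem}\label{lem exc}
We have $f_Du_\emptyset=u_\mu$ if and only if $D\in E(\la/\mu)$.
\end{lem}

\begin{proof}
Let $(i,j)$ have color $c$. All boxes listed between $(i,j)$ and $(i+1,j+1)$, other than $(i+1,j)$ and $(i,j+1)$, have colors differing from $c$ by at least $2$, so their generators commute with $f_c$. Thus an elementary excitation does not change $f_D$. This proves the ``if'' part.

Conversely, let $f_Du_\emptyset=u_\mu$. We use induction on $\sum_{(i,j)\in D}j$. If $D$ is a Young diagram, then $D=\mu$. Otherwise, let $\nu$ be the longest initial segment of $D$ that is a Young diagram, and let $b=(i,j)$ be the next box of $D$. Since $f_bu_\nu\ne0$, some box $b'$ of the same color as $b$ can be added to $\nu$. As $b\notin\nu\cup b'$, we have $b'=(i-m,j-m)$ with $m\ge1$.

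The boxes $(i-1,j-1)$, $(i,j-1)$, $(i-1,j)$ of $\la$ are not in $\nu$, because $b'\notin\nu$. They precede $b$, so they are not in $D$. Hence $D$ is an elementary excitation of the set $D'$ obtained by moving $b$ to $(i-1,j-1)$. We have $f_{D'}=f_D$, so $D'\in E(\la/\mu)$ by induction, and then $D\in E(\la/\mu)$.
\end{proof}

\subsection{Singular vectors}

Let $\rho$ be the half-sum of the positive roots, and let $M$ be the Verma module generated by a highest weight vector $v$ of weight $t-\rho$. Let $\psi:M\to\C$ be the linear function equal to $1$ on all vectors $f_{c_m}\cdots f_{c_1}v$. It exists because the sum of the subdiagonal entries is a character of the Lie algebra $\mathfrak n^-$ of strictly lower triangular matrices, and $v$ generates $M$ freely over $U(\mathfrak n^-)$.

Following \cite{FSTV}, consider a singular vector in $M\otimes U_r$ of weight $t-\rho+w(\la)$ and of the form
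\[
v(\la)=\sum_{\mu\le\la}v_\mu\otimes u_\mu\,,\qquad v_\la=v\,,
\]
and put $g_{\la/\mu}=\psi(v_\mu)$.

\begin{thm}[{\cite[Theorems 2.1 and 2.5]{FSTV}}]\label{thm sing}
For generic $z$ we have
\[
g_{\la/\mu}=\frac1{\prod_{a\in\la}h(a)}\sum_{D\in E(\la/\mu)}\ \prod_{a\in D}h(a)\,.
\]
In particular, $g_{\la/\emptyset}=1/\prod_{a\in\la}h(a)$.
\end{thm}

\begin{proof}
We start, as in \cite{FSTV}, by applying $\psi$ to the equation $e\,v(\la)=0$. The vector $v_\mu$ is a linear combination of the vectors $f_{b_m}\cdots f_{b_1}v$, where $(b_1,\dots,b_m)$ runs over the orderings of $\la\sm\mu$. Since $(\al_b,t-\rho)=-z_b-1$, the coefficients in \eqref{comm} add up to $-s(\la\sm\mu)$ for each ordering. Thus $\psi(e\,v_\mu)=-s(\la\sm\mu)\,g_{\la/\mu}$, and by Lemma \ref{lem s},
\[
0=(\psi\otimes1)\big(e\,v(\la)\big)
=\sum_{\mu\le\la}g_{\la/\mu}\big(e-s(\la\sm\mu)\big)u_\mu
=(A-\theta)\sum_{\mu\le\la}g_{\la/\mu}u_\mu\,.
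\]
As $g_{\la/\la}=1$, Theorem \ref{thm P} gives $\sum_\mu g_{\la/\mu}u_\mu=P/\prod_{a\in\la}h(a)$. It remains to apply \eqref{expand} and Lemma \ref{lem exc}.
\end{proof}

\begin{rem}
Let $P_\mu$ be the coefficient of $u_\mu$ in $P$. By Lemma \ref{lem s}, the equation $AP=\theta P$ gives $s(\la\sm\mu)P_\mu=\sum_{\mu'}P_{\mu'}$, where $\mu'\le\la$ runs over the diagrams obtained by adding one box to $\mu$. Iterating this relation and using Lemma \ref{lem exc}, we find
\[
\sum_{\mu=\mu_1<\dots<\mu_m<\la}\ \prod_{l=1}^m\frac1{s(\la\sm\mu_l)}
=\frac{P_\mu}{P_\la}
=\sum_{D\in E(\la/\mu)}\ \prod_{a\in\la\sm D}\frac1{h(a)}\,,
\qquad m=|\la\sm\mu|\,.
\]
In the variables $\tau_{c+1}-\tau_c$ this is the formula of Naruse that \cite{FSTV} takes as input.
\end{rem}

\end{document}
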